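\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title{A two-point maximum principle for the vanishing capillarity limit of the
one-dimensional Navier-Stokes-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burtea and Haspot proved that a class of discontinuous solutions of the $1d$
Navier-Stokes system with degenerate viscosity is obtained from the
Navier-Stokes-Korteweg system by letting the capillarity vanish. We give a short
proof. A single maximum principle, for the integral of an effective velocity over
an interval, bounds the density from above and from below, uniformly in the
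capillarity and also in time. Fewer hypotheses are needed: for
$\mu(\rho)=\rho^\alpha$, $0<\alpha<1/2$, every adiabatic exponent $\gamma>1$ is
allowed.

We also show that the lower bound for the density must depend on the one-sided
bound imposed on the initial effective velocity. This corrects the dependence of
the constants in the original statement.
\end{abstract}

\section{Introduction}

\subsection{The models}

A viscous capillary fluid on the real line, with density $\rho>0$ and velocity
$u$, is described by the Navier-Stokes-Korteweg (NSK) system
\begin{equation}\label{NSK}
\left\{
\begin{array}{l}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)-\partial_x(\mu(\rho)\partial_xu)
+\partial_x\rho^\gamma=c\,\partial_x\big(\mu(\rho)\partial_{xx}\varphi(\rho)\big),\\
(\rho,u)_{|t=0}=(\rho_0,u_0).
\end{array}
\right.
\end{equation}
Here $\gamma>1$, $\varphi'(\rho)=\mu(\rho)/\rho^2$, and the state at infinity is
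$(1,0)$. The right-hand side is the Korteweg force for the capillarity coefficient
$c\mu^2/\rho^3$. A constant in front of the pressure can be removed by scaling.
For $c=0$, \eqref{NSK} is the Navier-Stokes (NS) system.

When $c>0$, a density of finite energy is continuous, so interfaces are diffuse.
When $c=0$ the density may jump. C.~Burtea and B.~Haspot \cite{BH} justified the
limit $c\to0$ for data with downward jumps and for viscosities that vanish at
vacuum. The difficulty lies in two questions.
\begin{enumerate}
\item[Q1] Why is the density bounded from above, independently of $c$?
\item[Q2] Why does it stay away from vacuum, although its gradient has no uniform
$L^2$ bound?
\end{enumerate}

In \cite{BH}, Q1 is answered by a maximum principle for a primitive of an
effective velocity $w$. The stress at the base point of the primitive is controlled
by two successive averages, and the argument is localized between specially chosen
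particles. Q2 requires a second maximum principle, coupled to a Gr\"onwall
inequality for $\varphi(\rho)$.

We answer both questions at once by maximizing the integral of $w-\lambda$, with
$\lambda>0$ constant, \emph{over both endpoints} of the interval. At a maximum the
viscous terms have the right sign at both ends. If the maximum is larger than the
kinetic energy can account for, then the density is larger at the right endpoint,
and the pressure has the right sign too. No term is left to estimate. This is
Lemma~\ref{key}, and two choices of $\lambda$ give the two density bounds.

\subsection{A review of earlier work}

\subsubsection{The Navier-Stokes system}

Pointwise density bounds in mass coordinates go back to Kanel \cite{Ka} and to
Kazhikhov and Shelukhin \cite{KS}. Hoff \cite{H87,H98} treated large discontinuous
data with constant viscosity. We use his time-weighted estimates. Comparing two
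particles through the monotonicity of the pressure is also a known device when
$c=0$, where it leads to an ordinary differential equation, see \cite{H98}.

For $\mu=\rho^\alpha$, $\alpha<1/2$, Mellet and Vasseur \cite{MV} excluded vacuum
by means of the Bresch-Desjardins entropy, which requires a continuous density.
Larger exponents were reached by Haspot \cite{Ha}, using a damped equation for the
effective velocity, and by Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP},
using a parabolic equation for the effective flux. Both equations appear below. A
recent account of no-vacuum criteria is given by Pescatore \cite{Pe}.

\subsubsection{The Navier-Stokes-Korteweg system}

Charve and Haspot \cite{CH} and Germain and LeFloch \cite{GL} let viscosity and
capillarity vanish together. Global strong solutions for strongly degenerate
viscosities are constructed in \cite{BH2}. Ling, Wen and Zhao \cite{LWZ} obtained
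rates for the vanishing capillarity limit on an interval, for smooth data and
constant viscosity. For discontinuous densities and degenerate viscosity, the only
proof known to us is that of \cite{BH}.

From \cite{BH} we take the two effective velocities, the one-sided condition, the
parabolic equation for a primitive of $w$, and the total variation argument.
Doubling the space variable in a scalar parabolic equation is Kruzhkov's method
\cite{Kr}, see also Andrews and Clutterbuck \cite{AC}. Our contribution is the
observation that it applies to the system \eqref{NSK} and yields both density
bounds.

\subsection{Main results}

\subsubsection{Effective velocities and energy}

For $0\le c\le1/4$, let $r_0\le r_1$ be the roots of $r^2-r+c=0$. Thus $r_0+r_1=1$,
$r_0r_1=c$, $r_1\ge1/2$ and $c\le r_0\le2c$. The effective velocities, called $v_0$
and $v_1$ in \cite{BH}, are
\[
v=u+r_0\partial_x\varphi(\rho),\qquad w=u+r_1\partial_x\varphi(\rho).
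\]
The energy is
\[
E_c(\rho,u)=\int_\R\rho\Big(\frac{u^2}2+e(\rho)
+\frac c2|\partial_x\varphi(\rho)|^2\Big)dx,\qquad
e(\rho)=\frac{\rho^{\gamma-1}}{\gamma-1}+\frac1\rho-\frac\gamma{\gamma-1}\ge0 .
\]
Let $V_T=L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By a \emph{solution} on $[0,T]$ we
mean a distributional solution of \eqref{NSK} such that $\rho$ and $1/\rho$ are
bounded, $\rho-1\in L^\infty(0,T;L^2)$, $u\in V_T$ and, if $c>0$,
$\partial_x\varphi(\rho)\in V_T$. Uniqueness is asserted in this whole class.

\subsubsection{Assumptions on the viscosity}

The function $\mu$ is positive and $C^1$ on $(0,\infty)$. We assume that, for a
primitive $\psi$ of $\mu(\rho)/\rho$ and a constant $d$,
\begin{gather}
d^{-1}\mu\le\psi\le d\mu,\tag{H1}\label{H1}\\
\lim_{s\to0}\sqrt s\,\varphi(s)=-\infty.\tag{H2}\label{H2}
\end{gather}
By \eqref{H1}, $(\log\psi)'(s)\ge1/(d\,s)$, so $\psi$ is an increasing bijection of
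$(0,\infty)$. Moreover
\begin{equation}\label{limsup}
\limsup_{s\to0}\psi(s)^2/s=\infty,
\end{equation}
since otherwise $\mu(s)=O(\sqrt s)$ and $\varphi(s)=O(s^{-1/2})$ as $s\to0$.

\begin{remark}
Hypothesis \eqref{H1} is $(\mu_2)$ of \cite{BH}, and \eqref{H2} follows from
$(\mu_7)$. The other five hypotheses of \cite{BH} are not assumed. For
$\mu=\rho^\alpha$ we need only $0<\alpha<1/2$, without the restriction
$\alpha+\gamma\ge2$.
\end{remark}

\subsubsection{Statement of the results}

We write $\sigma(t)=\min\{1,t\}$ and $\dot v=\partial_tv+u\partial_xv$. All
constants may depend on $\mu$ and $\gamma$. We take $M_0\ge0$, a negative value
being incompatible with the state at infinity.

\begin{theorem}\label{thmNSK}
Assume \eqref{H1}, \eqref{H2} and $0<c\le1/4$. Let $E>0$, and let the data satisfy
$1/\rho_0\in L^\infty$ and
\[
0<\rho_0\le R_0,\qquad E_c(\rho_0,u_0)\le E,\qquad
u_0+r_1\partial_x\varphi(\rho_0)\le M_0\quad\text{a.e.}
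\]
Then \eqref{NSK} has a unique global solution. For all $t\ge0$ and $T,L>0$,
\begin{gather}
E_c(\rho,u)(t)+\int_0^t\!\!\int_\R\mu(\rho)|\partial_xu|^2=E_c(\rho_0,u_0),
\label{en}\\
\int_\R\rho\Big(\frac{v^2}2+e(\rho)\Big)(t)+\int_0^t\!\!\int_\R\mu(\rho)
\big(r_1|\partial_xv|^2+r_0\gamma\rho^{\gamma-3}|\partial_x\rho|^2\big)
\le2E_c(\rho_0,u_0),\label{bd}\\
C_0^{-1}\le\rho(t,\cdot)\le C_1,\label{dens}\\
u+r_1\partial_x\varphi(\rho)\le M_0+1+C_1\sqrt t,\label{oneside}\\
\|\varphi(\rho)\|_{BV([0,T]\times[-L,L])}+\|\rho\|_{BV([0,T]\times[-L,L])}
\le C(1+L),\label{bv}\\
\sup_{0<t\le T}\int_\R\big(\sigma\mu(\rho)|\partial_xv|^2+\sigma^2\rho\dot v^2\big)
+\int_0^T\!\!\int_\R\big(\sigma\rho\dot v^2+\sigma^2\mu(\rho)|\partial_x\dot v|^2\big)
\le C,\label{hoff}\\
\int_0^T\sigma^{1/2}\|\partial_xv\|_{L^\infty}^2\,dt
+\sup_{0<t\le T}\sigma^{3/4}\|\partial_xv\|_{L^\infty}\le C.\label{lip}
\end{gather}
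The constants $C_0=C_0(E,M_0)$, $C_1=C_1(E,R_0)$ and $C=C(T,E,R_0,M_0)$ do not
depend on $c$.
\end{theorem}

The second theorem is the vanishing capillarity limit.

\begin{theorem}\label{thmlim}
Assume \eqref{H1} and \eqref{H2}. Let $\rho_0>0$, $\rho_0,1/\rho_0\in L^\infty$,
$E_0(\rho_0,u_0)<\infty$ and
\begin{equation}\label{meas}
u_0+\partial_x\varphi(\rho_0)\le M_0\quad\text{in the sense of measures.}
\end{equation}
\begin{enumerate}
\item The NS system has a unique global solution $(\rho,u)$. It satisfies
\eqref{en}--\eqref{lip} with $c=0$, $v=u$, $E=E_0(\rho_0,u_0)+1$ and
$R_0=\|\rho_0\|_{L^\infty}$, where \eqref{oneside} holds in the sense of measures.
\item Let $(\rho_0^c,u_0^c)$ satisfy the hypotheses of Theorem~\ref{thmNSK} with
bounds independent of $c$, and tend to $(\rho_0,u_0)$ in $L^2_{loc}$ as $c\to0$.
Such families exist. Then $\rho^c\to\rho$ in $L^1_{loc}([0,\infty)\times\R)$,
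$u^c\to u$ locally uniformly in $(0,\infty)\times\R$, and for every $T$
\[
(\rho^c,\sigma^{1/4}u^c)\rightharpoonup(\rho,\sigma^{1/4}u)
\quad\text{weakly-$\star$ in }L^\infty((0,T)\times\R).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
These are Theorems 1.2 and 1.3 of \cite{BH}, with weaker hypotheses and with
density bounds independent of time. Two points of Theorem 1.3, as printed in the
arXiv version, have to be corrected. First, the weak-$\star$ convergence of $u^c$
is stated without a weight. But if $\rho_0=1$ and $u_0\le0$ is unbounded, then $u$
is unbounded near $t=0$. Second, $M_0$ is missing from the constants in the lower
bound for $\rho$ and in the estimates \eqref{hoff}, \eqref{lip} deduced from it. We
keep $M_0$ in these constants, as \cite[Theorem 1.2]{BH} does, for the following
reason.
\end{remark}

\begin{proposition}\label{counter}
Assume \eqref{H1} and \eqref{H2}. There are $\delta,T>0$ and smooth data with
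$\delta\le\rho_0^n\le1$ and $E_0(\rho_0^n,u_0^n)\le1$, each satisfying \eqref{meas}
for some $M_0^n$, such that the NS solutions obey
$\sup_n\|1/\rho^n(T)\|_{L^\infty}=\infty$.
\end{proposition}

Thus neither the lower bound nor \eqref{lip}, which implies it, can hold with a
constant controlled by $T$, the energy and $\|\rho_0^{\pm1}\|_{L^\infty}$ alone. We
do not decide this question for \eqref{hoff} taken by itself. The example also
disproves the lower bound in \cite[Theorem 1.1]{BH}, a separate statement on the NS
system without the condition \eqref{meas}.

\section{Proof of the main results}

We pass to mass coordinates and solve the system for a short time directly in the
energy class, so that no higher order theory is needed. The heart of the proof is
in Sections \ref{secKey} and \ref{secDens}, where the density is bounded. The other
estimates then follow from linear parabolic theory. One linear result,
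Lemma~\ref{hofflemma}, is postponed to Section~\ref{secHoff}. Its proof uses only
\eqref{lin} below.

\subsection{The system in mass coordinates}

Define $m(t,x)$ by $\partial_xm=\rho$, $\partial_tm=-\rho u$, $m(0,0)=0$. For each
$t$ this is a bi-Lipschitz change of variable. Its inverse is recovered from
$\partial_mx=1/\rho$, $\partial_tx=u$. Since $u\in L^2(0,T;L^\infty)$, we may
compose test functions with these maps. A distributional equation
$\partial_t(\rho f)+\partial_x(\rho uf)=\partial_xg$ is then equivalent to
$f_t=g_m$. Subscripts $t,m$ denote derivatives in the new variables, and we keep
the same letters for the unknowns. Put
\[
z=\psi(\rho)-\psi(1),\qquad a=\rho\mu(\rho),\qquad q=\rho^\gamma-1 .
\]
Then $a$ and $q$ are $C^1$ functions of $z$, $q$ is increasing, and
$\partial_x\varphi(\rho)=z_m$. The mass equation reads $(1/\rho)_t=u_m$, and
\eqref{NSK} becomes
\begin{equation}\label{lag}
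z_t=-au_m,\qquad u_t=(au_m+caz_{mm}-q)_m .
\end{equation}
Hence $v=u+r_0z_m$ and $w=u+r_1z_m$ satisfy
\begin{equation}\label{vw}
v_t=(r_1av_m-q)_m,\qquad w_t=(r_0aw_m-q)_m .
\end{equation}
We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R,dm)$ and
$L^\infty(\R)$, and recall that $\|f\|_\infty^2\le\|f\|\,\|f_m\|$.

We use two classical facts on the equation $y_t=(Ay_m+g)_m$, where $A\ge\nu>0$ is
bounded and measurable, $g\in L^2L^2$ and $y(0)\in L^2$. It has a unique solution
in $V_T$, which belongs to $C([0,T];L^2)$ and may be used as a test function
\cite[Chapter 3]{LM}. In particular
\begin{equation}\label{lin}
\|y(t)\|^2+\nu\int_0^t\|y_m\|^2\le\|y(0)\|^2+\nu^{-1}\int_0^t\|g\|^2 .
\end{equation}
If $g=0$, Nash's estimate \cite{Na} gives, with an absolute constant,
\begin{equation}\label{nash}
\|y(t)\|_\infty\le C(\nu t)^{-1/4}\|y(0)\| .
\end{equation}

\subsection{Existence in finite time}

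\begin{proposition}\label{local}
Let $0<c\le1/4$, $B^{-1}\le\rho_0\le B$ and $E_c(\rho_0,u_0)\le B$. There is a
solution on $[0,T]$, with $T>0$ depending only on $B$ and $c$. Two solutions with
the same data coincide.
\end{proposition}

\begin{proof}
Let $T\le1$ and $Y=C([0,T];L^2\cap L^\infty)$. Take $\bar z$ in a closed ball of
$Y$ centred at $z(0)$, whose radius is so small that the corresponding density lies
in $[1/(2B),2B]$. With $\bar a=a(\bar z)$ and $\bar q=q(\bar z)$, solve in turn
\[
v_t=(r_1\bar av_m-\bar q)_m,\qquad y_t=(r_0\bar ay_m-\bar av_m)_m,\qquad
z_t=r_0\bar ay_m-\bar av_m,
\]
with data $v(0)$, $z_m(0)$, $z(0)$. Then $z_m=y$. By \eqref{lin}, the functions
$v_m$, $y_m$, $z_t$ are bounded in $L^2L^2$, and $y$ in $L^\infty L^2$, by a
constant $C(B,c)$. For two choices of $\bar z$, the differences solve the same
equations with zero data and with $g$ equal to
\[
r_1v_m\,\delta\bar a-\delta\bar q\qquad\text{and}\qquad
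(r_0y_m-v_m)\,\delta\bar a-\bar a\,\delta v_m .
\]
So the same norms of the differences are at most $C\|\delta\bar z\|_Y$. Now
\[
\|f\|_Y\le2T^{1/4}\big(\|f_t\|_{L^2L^2}+\|f_m\|_{L^\infty L^2}\big)
\qquad\text{if }f(0)=0 .
\]
Applied to $z-z(0)$ and to $\delta z$, this shows that $\bar z\mapsto z$ is a
contraction of the ball for small $T$. Its fixed point solves \eqref{lag} with
$u=v-r_0z_m$. Any solution has $z\in C([0,T];H^1)$, so it stays in the ball for a
short time and agrees there with the fixed point. Uniqueness follows by
continuation.
\end{proof}

\subsection{Basic energy estimates}

Consider any solution, with $0\le c\le1/4$. We have $e(\rho)_t=-qu_m$. Test the
equations for $u$, $z_m$ and $v$ with $u$, $cz_m$ and $v$. This gives
\begin{gather*}
\frac d{dt}\int\Big(\frac{u^2}2+e+\frac c2z_m^2\Big)dm=-D(t),\qquad
D(t):=\int au_m^2\,dm,\\
\frac d{dt}\int\Big(\frac{v^2}2+e\Big)dm=-\int(r_1av_m^2+r_0q_mz_m)\,dm .
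\end{gather*}
Since $v^2/2\le u^2+cz_m^2$, we obtain \eqref{en} and \eqref{bd}. In particular,
for every interval $J$ of length one,
\begin{equation}\label{unit}
\|u\|^2\le2E,\qquad
\int_J\Big(\frac1\rho+\frac{\rho^{\gamma-1}}{\gamma-1}\Big)dm
\le E_*:=E+\frac\gamma{\gamma-1}.
\end{equation}
So at each time $J$ contains a point where $C_E^{-1}\le\rho\le C_E$, with $C_E$
depending only on $E$.

\subsection{The two-point maximum principle}\label{secKey}

In the rest of Section 2, $c>0$ and $(\rho,u)$ is a solution on some interval
$[0,T]$, with data as in Theorem~\ref{thmNSK}. Its density is continuous. By
Lemma~\ref{hofflemma}, the flux $r_0aw_m-q$, and hence $w_m$, is continuous on
$(0,T]\times\R$. Only this qualitative information is used here.

\begin{lemma}\label{key}
Let $\lambda>0$ and $K\ge E/(2\lambda)$. If the inequality
\[
Q(t,m_1,m_2):=\int_{m_1}^{m_2}\big(w(t,m)-\lambda\big)\,dm\le K
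\qquad\text{for all }m_1\le m_2
\]
holds at $t=0$, then it holds for all $t\in[0,T]$. In that case, for all $m\in\R$
and $h\ge0$,
\begin{equation}\label{incr}
r_1\big(\psi(\rho(t,m+h))-\psi(\rho(t,m))\big)\le K+\lambda h+\sqrt{2Eh}.
\end{equation}
\end{lemma}

\begin{proof}
We use the inequality $\xi-\lambda\le\xi^2/(4\lambda)$ and the identity
\begin{equation}\label{split}
Q=\int_{m_1}^{m_2}(u-\lambda)\,dm+r_1\big(z(t,m_2)-z(t,m_1)\big).
\end{equation}
Suppose that $\sup Q>K$. Where $Q\ge K$, we have $m_2-m_1\le\|w\|^2/\lambda^2$ and
$\int_{m_1}^{m_2}w^2\ge4\lambda K>0$. As $w\in C([0,T];L^2)$ has uniformly small
tails, the set $\{Q\ge K\}$ is compact. So the supremum is attained, necessarily
with $t>0$ and $m_1<m_2$. At that point $Q_t\ge0$, and the second order conditions
in $m_1$ and $m_2$ read $w_m(t,m_2)\le0\le w_m(t,m_1)$. By \eqref{vw},
\[
0\le Q_t=\big[r_0aw_m-q\big]_{m_1}^{m_2}\le q(t,m_1)-q(t,m_2).
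\]
Since $q$ increases with $z$, we get $z(t,m_2)\le z(t,m_1)$. Then \eqref{split}
gives $Q\le\|u\|^2/(4\lambda)\le K$, a contradiction. Finally, \eqref{incr} follows
from \eqref{split} and the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Upper and lower bounds for the density}\label{secDens}

\begin{proposition}\label{density}
The bounds \eqref{dens} hold, and the solution is global.
\end{proposition}

\begin{proof}
\emph{Upper bound.} By \eqref{split}, Lemma~\ref{key} applies with $\lambda=1$ and
$K=E/2+\psi(R_0)$. Within distance one to the left of any point there is a point
where $\rho\le C_E$. Hence \eqref{incr} gives
\[
\psi(\rho)\le\psi(C_E)+2\big(K+1+\sqrt{2E}\big)\quad\text{everywhere.}
\]

\emph{Lower bound.} Let $0<h\le1$. Since $w(0)\le M_0$, Lemma~\ref{key} applies
with $\lambda=M_0+h^{-1/2}$ and $K=E\sqrt h/2$. We obtain the one-sided H\"older
estimate
\[
\psi(\rho(t,m+h))-\psi(\rho(t,m))\le H\sqrt h,\qquad H=E+2M_0+2+2\sqrt{2E}.
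\]
By \eqref{limsup} we can fix $s=s(E,M_0)>0$ such that $\ell=(\psi(s)/2H)^2$
satisfies $E_*s<\ell\le1$. If $\psi(\rho(t,m))\le\psi(s)/2$ at some point, then
$\rho(t,\cdot)\le s$ on $[m,m+\ell]$. The integral of $1/\rho$ over this interval
is at least $\ell/s>E_*$, contrary to \eqref{unit}. Thus $\psi(\rho)>\psi(s)/2$
everywhere.

These bounds and the energy bound do not depend on $T$. Hence
Proposition~\ref{local} can be iterated with a fixed time step.
\end{proof}

\subsection{Bounds for the effective velocity}

Put $k=\gamma\rho^\gamma/(r_1\mu(\rho))>0$. Then $q_m=k(w-u)$, so
\begin{equation}\label{damped}
w_t-r_0(aw_m)_m+k(w-u)=0 .
\end{equation}
This equation obeys the comparison principle, as one sees by testing a difference
with its positive part. Therefore, if $\lambda>0$ and $w(s)\le\lambda$,
\begin{equation}\label{comp}
w(t)\le\lambda+\int_s^t\|k(u-\lambda)_+\|_\infty\qquad(t\ge s),
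\end{equation}
because the right-hand side is a supersolution. By \eqref{en} and \eqref{dens},
$k\le C$ and $\int_0^T\|u\|_\infty^2\le C$. So \eqref{comp} gives $w\le M_0+C$ on
$[0,T]$, which is all that the limit $c\to0$ requires. The next proposition serves
only to remove $M_0$ from this last constant, as stated in \cite[Theorem 1.2]{BH}.

\begin{proposition}
The bound \eqref{oneside} holds.
\end{proposition}

\begin{proof}
Let $N(t)$ be the larger of $M_0+1$ and the supremum of $w$ up to time $t$. By
\eqref{comp} with $\lambda=N(s)$, the function $N$ is absolutely continuous and
$N'\le\|k(u-N)_+\|_\infty$ a.e. As $\int_0^t\sqrt D\le\sqrt{Et}$, it suffices to
prove that, with constants depending only on $E$ and $R_0$,
\begin{equation}\label{two}
\sqrt{\rho\psi(\rho)}\,(u-N)_+\le C\sqrt D/N,\qquad k\le CN\sqrt{\rho\psi(\rho)} .
\end{equation}
The set $\{u>N\}$ has measure at most $2E/N^2$, and $r_1z_m=w-u<0$ on it. Hence
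\[
\big(\sqrt{\rho\psi}\,(u-N)_+\big)_m\le C\sqrt a\,|u_m|\,\mathbf 1_{\{u>N\}},
\]
and integration gives the first inequality.

For the second, let $\Theta(s)=1+(\varphi(1)-\varphi(s))_+$ and
$\rho_*=\inf\rho(t,\cdot)$. As in \cite{BH}, integrate
$r_1\varphi(\rho)_m\le(N+|u|)/\rho$ from $m$ to a point of $[m,m+1]$ where
$\rho\ge C_E^{-1}$. By \eqref{unit}, this gives
$\Theta(\rho_*)\le C(N+\rho_*^{-1/2})$. By \eqref{H2} the last term can be
absorbed, so $\Theta(\rho)\le CN$. Next, \eqref{H2} and \eqref{H1} give
\[
C^{-1}\xi^{-1/2}\le\Theta(\xi)\le\Theta(s)+d\,\psi(s)/\xi
\qquad\text{for all }\xi,s>0 .
\]
Taking $\xi=\psi(s)/\Theta(s)$ yields $1/\psi\le C\Theta$. Taking $s=1$ and
$\xi=\rho$ yields $\rho\,\Theta(\rho)\le C$. Since $k\le C\rho/\psi$, we conclude
that
\[
k/\sqrt{\rho\psi}\le C\rho^{1/2}\psi^{-3/2}\le C(\rho\Theta)^{1/2}\Theta\le CN .
\qedhere
\]
\end{proof}

\subsection{Total variation estimates}

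By \eqref{oneside}, $(\partial_x\varphi(\rho))_+\le C+2|u|$ on $[0,T]$. As
$\varphi(\rho)$ is bounded, $\int_{-L}^L|\partial_x\varphi(\rho)|\,dx\le C(1+L)$.
The identity
\[
\partial_t\varphi(\rho)=-u\,\partial_x\varphi(\rho)-\frac{\mu(\rho)}\rho\,\partial_xu
\]
and the bounds for $u$ in $L^2L^\infty$ and for $\partial_xu$ in $L^2L^2$ control
the time derivative in $L^1$. By \eqref{dens}, $\rho$ is a Lipschitz function of
$\varphi(\rho)$, and \eqref{bv} follows.

\section{Hoff estimates and passage to the limit}\label{secHoff}

\subsection{The two Hoff energies}

In mass coordinates, Hoff's estimates are a statement about one linear equation.

\begin{lemma}\label{hofflemma}
Let $y\in V_T$ solve $y_t=F_m$, where $F=Ay_m-q$. Assume that $B^{-1}\le A\le B$,
$|q|\le B$ and
\[
\|y(0)\|+\|q\|_{L^2L^2}+\|A_t\|_{L^2L^2}+\|q_t\|_{L^2L^2}\le B .
\]
Then
\[
\sup_{0<t\le T}\big(\sigma\|F\|^2+\sigma^2\|F_m\|^2\big)
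+\int_0^T\big(\|F\|^2+\sigma\|F_m\|^2+\sigma^2\|F_{mm}\|^2+\sigma^2\|F_t\|^2\big)
\le C(B,T).
\]
In particular $F\in C((0,T];H^1)$.
\end{lemma}

\begin{proof}
Reflect $A$ and $q$ in time, and mollify $A$, $q$ and $y(0)$. This changes $B$ by
at most a fixed factor. By \eqref{lin}, applied to the difference of the solutions,
the new fluxes tend to $F$ in $L^2L^2$. We may therefore assume that $y$ is smooth,
with all derivatives in $L^2$.

By \eqref{lin}, $\int_0^T\|F\|^2\le C$. Put $b=\|A_t\|+\|q_t\|\in L^2(0,T)$. Then
\begin{equation}\label{flux}
F_t-AF_{mm}=f:=\frac{A_t}A(F+q)-q_t,\qquad\|f\|\le Cb\,(1+\|F\|+\|F_m\|).
\end{equation}
Multiplying by $F/A$, we get
\[
\frac12\frac d{dt}\int\frac{F^2}A+\|F_m\|^2
=\int\Big(\frac{fF}A-\frac{A_tF^2}{2A^2}\Big)
\le\frac12\|F_m\|^2+1+C(1+b^2)\|F\|^2 .
\]
Multiplying by $-F_{mm}$, we get
\[
\frac d{dt}\|F_m\|^2+B^{-1}\|F_{mm}\|^2\le Cb^2\big(1+\|F\|^2+\|F_m\|^2\big).
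\]
Apply Gr\"onwall's lemma to the first inequality multiplied by $\sigma$, and then
to the second multiplied by $\sigma^2$. Differentiating the weights produces the
terms $C\|F\|^2$ and $2\sigma\|F_m\|^2$, each integrable by the preceding step. The
bound for $F_t$ follows from \eqref{flux}.
\end{proof}

Any solution satisfies $|a_t|+|q_t|\le C|u_m|$, where $C$ depends on the range of
its density. So the lemma applies to $v$ with $A=r_1a$ and, if $c>0$, to $w$ with
$A=r_0a$. The latter case gives the continuity used in Section~\ref{secKey}.

\subsection{End of the proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thmNSK}]
Only \eqref{hoff} and \eqref{lip} remain. By \eqref{en}, \eqref{bd} and
\eqref{dens}, Lemma~\ref{hofflemma} applies to $v$ with $B$ independent of $c$.
Both estimates follow, because
\[
\dot v=F_m,\qquad v_m=\frac{F+q}{r_1a},\qquad\partial_x=\rho\,\partial_m,\qquad
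\|F\|_\infty^2\le\|F\|\,\|F_m\|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlim}]
\emph{Uniqueness.} The proofs of \eqref{en}, \eqref{bd}, \eqref{hoff} and
\eqref{lip} apply to every NS solution, with constants depending on the range of
its density. Take two solutions with the same data, in mass coordinates, and put
$Z(t)=\int_0^t\|\delta u_m\|^2$. The mass equation gives
$\|\delta(1/\rho)(t)\|^2\le tZ(t)$. Apply \eqref{lin} to $\delta u$, with
$g=u_m\,\delta a-\delta q$:
\[
Z(t)\le C\int_0^ts\big(1+\|u_m(s)\|_\infty^2\big)Z(s)\,ds .
\]
The weight is integrable by \eqref{lip}. Hence $Z=0$ and the solutions coincide.

\emph{Convergence.} Consider a family as in the second assertion, with $c\le3/16$,
so that $r_1-r_0\ge1/2$. We first show that
\[
v-u=r_0z_m=\frac{r_0}{r_1-r_0}(w-v)
\]
is small. By \eqref{en}, $\|v-u\|\le C\sqrt c$ and $\|w(0)\|\le C/\sqrt c$. By
\eqref{bd} and \eqref{hoff}, $\|v\|_\infty\le C\sigma^{-1/4}$. Comparison in
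\eqref{damped} gives $|w|\le y+\int_0^t\|ku\|_\infty$, where $y_t=r_0(ay_m)_m$ and
$y(0)=|w(0)|$. So \eqref{nash} yields $\|w\|_\infty\le Cc^{-3/4}\sigma^{-1/4}$, and
\begin{equation}\label{uv}
\sigma^{1/4}\|v^c\|_\infty\le C,\qquad
\sigma^{1/4}\|u^c-v^c\|_\infty\le Cc^{1/4}\qquad\text{on }(0,T].
\end{equation}

We now return to the variable $x$. By \eqref{bv}, $\rho^c$ is relatively compact in
$L^1_{loc}([0,\infty)\times\R)$. By \eqref{hoff} and \eqref{lip}, $\partial_xv^c$
and $\partial_tv^c=\dot v^c-u^c\partial_xv^c$ are bounded in $L^\infty(t_0,T;L^2)$
for each $t_0>0$, so $v^c$ is equicontinuous on $[t_0,T]\times\R$. Along a
subsequence, $\rho^c\to\rho$ a.e., and $u^c,v^c\to u$ locally uniformly for $t>0$.
By \eqref{uv}, the velocities also converge in $L^2_{loc}([0,\infty)\times\R)$. By
\eqref{bd}, $\partial_xv^c\rightharpoonup\partial_xu$ in $L^2L^2$. Finally
$v^c(0)\to u_0$ in $L^2_{loc}$. We can thus pass to the limit in the mass equation
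and in
\[
\partial_t(\rho^cv^c)+\partial_x(\rho^cu^cv^c)
=\partial_x\big(r_1\mu(\rho^c)\partial_xv^c-(\rho^c)^\gamma\big),
\]
initial data included. The limit is an NS solution, and it inherits \eqref{dens},
\eqref{oneside} and \eqref{bv}. The other estimates hold for it by the first step.
By uniqueness the whole family converges. The weak-$\star$ convergence follows from
\eqref{dens} and \eqref{uv}.

\emph{Existence of approximating data.} Let $j\ge0$ be a mollifier of width
$c^{1/4}$, and set
\[
\varphi(\rho_0^c)=j*\varphi(\rho_0),\qquad u_0^c=r_1\,j*u_0 .
\]
Then $\rho_0^c$ lies between the bounds of $\rho_0$, and
$u_0^c+r_1\partial_x\varphi(\rho_0^c)\le r_1M_0\le M_0$. Since
$\varphi(\rho_0)-\varphi(1)\in L^2$, we have $(\rho_0^c-\rho_0,u_0^c-u_0)\to0$ in
$L^2$ and $c\|\partial_x\varphi(\rho_0^c)\|_{L^2}^2=O(\sqrt c)$. So
$E_c(\rho_0^c,u_0^c)\to E_0(\rho_0,u_0)$. The previous step, applied to this
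family, proves the first assertion with the stated constants.
\end{proof}

\subsection{The role of the one-sided bound}

\begin{proof}[Proof of Proposition~\ref{counter}]
We stretch a fluid that contains many thin layers of low density, and we work in
mass coordinates. Let $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and let
$u_0=-\chi'/\|\chi'\|$. For $0<\delta<1$, choose smooth functions $\rho_0^n$ with
values in $[\delta,1]$, equal to $\delta$ near the points $i/n$, $0\le i\le n$, and
equal to $1$ outside a bounded set $\Omega_n$ with $|\Omega_n|\to0$.
Theorem~\ref{thmlim} applies to each datum. For large $n$ the energy is at most
$1$, so $\rho^n\le R$ with $R$ independent of $\chi$, $\delta$ and $n$.

Drop the index $n$ and put $S=\int_0^t(au_m-\rho^\gamma)\,ds$. By \eqref{lag},
\[
S_m=u-u_0,\qquad\psi(\rho)=\psi(\rho_0)-S-\int_0^t\rho^\gamma\,ds .
\]
Since $\psi>0$, we have $S\le\psi(\delta)$ at the points $i/n$. Since
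$\|S_m\|\le3$, it follows that $S\le\psi(\delta)+3n^{-1/2}$ on $[0,1]$. Hence, on
$[0,1]\setminus\Omega_n$,
\[
\psi(\rho)\ge\psi(1)-\varepsilon,\qquad
\varepsilon=\psi(\delta)+3n^{-1/2}+R^\gamma t .
\]
If $\varepsilon\le\psi(1)/2$, this gives $1/\rho-1\le C_\mu\varepsilon$ there, with
$C_\mu$ depending only on $\mu$.

Suppose that the proposition is false. Then for fixed $\chi$, $\delta$ and $t$, the
functions $1/\rho^n(t)$ are uniformly bounded, so their integrals over $\Omega_n$
tend to zero. For small $\delta$ and $t$ we obtain
\[
\limsup_{n\to\infty}\int\chi\Big(\frac1{\rho(t)}-\frac1{\rho_0}\Big)dm
\le C_\mu\big(\psi(\delta)+R^\gamma t\big).
\]
On the other hand, \eqref{en} and $a\le dR\psi(R)$ give
$\|S(t)\|_{L^2(0,1)}\le C\sqrt t$ for $t\le1$, uniformly in $\delta$ and $n$.
Therefore
\[
\int\chi\Big(\frac1{\rho(t)}-\frac1{\rho_0}\Big)dm
=-\int_0^t\!\!\int\chi'(u_0+S_m)
=t\|\chi'\|+\int_0^t\!\!\int\chi''S\ge t\|\chi'\|-C_\chi t^{3/2}.
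\]
Let $\delta\to0$, divide by $t$, and let $t\to0$. We find
$\|\chi'\|\le C_\mu R^\gamma$ for every admissible $\chi$, which is absurd.
\end{proof}

\begin{thebibliography}{CDNP20}

\bibitem[AC09]{AC} B.~Andrews and J.~Clutterbuck. Lipschitz bounds for solutions of
quasilinear parabolic equations in one space variable. \emph{J. Differential
Equations} 246 (2009), 4268--4283.

\bibitem[BH21]{BH} C.~Burtea and B.~Haspot. Vanishing capillarity limit of the
Navier-Stokes-Korteweg system in one dimension with degenerate viscosity
coefficient and discontinuous initial density. arXiv:2104.10915 (2021). All our
references and comments concern this version.

\bibitem[BH22]{BH2} C.~Burtea and B.~Haspot. Existence of global strong solution
for the Navier-Stokes-Korteweg system in one dimension for strongly degenerate
viscosity coefficients. \emph{Pure Appl. Anal.} 4 (2022), 449--485.

\bibitem[CH13]{CH} F.~Charve and B.~Haspot. Existence of a global strong solution
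and vanishing capillarity-viscosity limit in one dimension for the Korteweg system.
\emph{SIAM J. Math. Anal.} 45 (2013), 469--494.

\bibitem[CDNP20]{CDNP} P.~Constantin, T.~D. Drivas, H.~Q. Nguyen and
F.~Pasqualotto. Compressible fluids and active potentials. \emph{Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 145--180.

\bibitem[GL16]{GL} P.~Germain and P.~G. LeFloch. Finite energy method for
compressible fluids: the Navier-Stokes-Korteweg model. \emph{Comm. Pure Appl.
Math.} 69 (2016), 3--61.

\bibitem[Has18]{Ha} B.~Haspot. Existence of global strong solution for the
compressible Navier-Stokes equations with degenerate viscosity coefficients in 1D.
\emph{Math. Nachr.} 291 (2018), 2188--2203.

\bibitem[Hof87]{H87} D.~Hoff. Global existence for 1D, compressible, isentropic
Navier-Stokes equations with large initial data. \emph{Trans. Amer. Math. Soc.} 303
(1987), 169--181.

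\bibitem[Hof98]{H98} D.~Hoff. Global solutions of the equations of one-dimensional,
compressible flow with large data and forces, and with differing end states.
\emph{Z. Angew. Math. Phys.} 49 (1998), 774--785.

\bibitem[Kan68]{Ka} Ya.~I. Kanel. On a model system of equations of one-dimensional
gas motion. \emph{Differ. Uravn.} 4 (1968), 721--734.

\bibitem[KS77]{KS} A.~V. Kazhikhov and V.~V. Shelukhin. Unique global solution with
respect to time of initial-boundary value problems for one-dimensional equations of
a viscous gas. \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

\bibitem[Kru67]{Kr} S.~N. Kruzhkov. Nonlinear parabolic equations with two
independent variables. \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 329--346.

\bibitem[LWZ26]{LWZ} J.~Ling, H.~Wen and X.~Zhao. Vanishing capillary limit for
compressible Navier-Stokes-Korteweg system in a bounded interval with large initial
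data. arXiv:2608.05849 (2026).

\bibitem[LM72]{LM} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value
Problems and Applications}, Vol.~I. Springer, 1972.

\bibitem[MV08]{MV} A.~Mellet and A.~Vasseur. Existence and uniqueness of global
strong solutions for one-dimensional compressible Navier-Stokes equations.
\emph{SIAM J. Math. Anal.} 39 (2008), 1344--1365.

\bibitem[Nas58]{Na} J.~Nash. Continuity of solutions of parabolic and elliptic
equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem[Pes26]{Pe} L.~Pescatore. On the no-vacuum condition for 1D compressible
viscous fluids with friction. arXiv:2611.37756 (2026).

\end{thebibliography}

\end{document}
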